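# Domino statistics at the edge of the Aztec diamond for all weights and all lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the southern dominoes along a line of the weighted Aztec diamond, when the weight and the line depend arbitrarily on the size. Under a necessary and sufficient nondegeneracy condition, the edge limits form a family indexed by $[-\infty,\infty]$. Its members are a Poisson process and Airy point processes with independent Bernoulli, geometric or exponential masses. We also obtain joint limits on several lines, the law of the extreme domino, and the limits at the three thresholds where the condition breaks down. In particular, the Poisson limit proved by Chhita, Johansson and Young for weights $1\ll a\ll n^{1/10}$ holds exactly for $1\ll a\ll n^{1/4}$.

## 1. Introduction

A random domino tiling of a large Aztec diamond is frozen outside an ellipse [JPS, CEP]. There are four types of dominoes, *north*, *south*, *east* and *west*, and each type fills one frozen corner. The frozen boundary is usually studied through a particle system, which does not record these types.

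Chhita, Johansson and Young [CJY] looked instead at the southern dominoes along a line. They fixed the weight $a$ of the vertical dominoes and an interior point of the northern or southern arc of the ellipse. They found a thinned Airy point process in the first case and a thickened one in the second [CJY, Theorem 2.7]. For $a\to\infty$ with $a=o(n^{1/10})$ they found a Poisson process [CJY, Theorem 2.8]. They noted that this range is not optimal, conjectured the law of the extreme domino, and predicted the limits as $a\to0$.

We settle these questions by finding the edge limits for every sequence of weights and every sequence of lines whose distance from the two parallel sides tends to infinity.

### 1.1. The southern domino process: Airy regime

One number $\alpha$ controls the limit. If $\alpha$ stays away from zero, each Airy point carries an independent cluster of mean size $|\alpha|$. The size is Bernoulli on the northern and eastern arcs and geometric on the western and southern arcs. It becomes exponential after rescaling when $|\alpha|\to\infty$. The sizes on different lines are independent in the limit, even for adjacent lines.

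### 1.2. The southern domino process: Poisson regime

If $\alpha\to0$, the first southern dominoes appear far beyond the Airy window, and they form a Poisson process. This happens for large $a$. It also happens for uniform tilings, near the point where the northern and western arcs meet.

### 1.3. Previous work

Johansson [Joh05] proved the Airy process limit for the particles. Dauvergne, Nica and Virág [DNV] found the exact condition under which nonintersecting Bernoulli walks with varying parameters converge to the Airy line ensemble. The particles on one line are distributed as such walks at a fixed time, and our scale $\sigma$ is theirs. Their theorem does not concern domino types or the Poisson scale.

At the tangency points the particles converge to the GUE minor process [JN], with marks for periodic weights [BB]. The passage from the Tracy–Widom law to a Weibull law under thinning is studied in [BCP, BoBu].

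Two devices come from [CJY]: removing a nilpotent part of the kernel, and deducing a Poisson limit from a Hilbert–Schmidt bound. The Krawtchouk expansion in Section 3 is due to Helfgott [Hel] for $a=1$. The use of Laplace transforms at an edge follows Okounkov [Oko], and the Jacobi matrix argument in Section 5 is that of Borodin and Olshanski [BO].

## 2. Results

We first rewrite the inverse Kasteleyn matrix. We then state the edge limits, followed by the critical limits that show our hypothesis is sharp.

### 2.1. The inverse of the Kasteleyn matrix

In the coordinates of [CJY], the Aztec diamond graph of order $n$ has white and black vertices
$$\mathtt w(x,r)=(2x-1,2r),\quad 1\le x\le n,\ 0\le r\le n,$$
$$\mathtt b(x,r)=(2x,2r+1),\quad 0\le x\le n,\ 0\le r\le n-1 .$$
The vertex $\mathtt b(x,r)$ is joined to $\mathtt w(x,r)$, $\mathtt w(x+1,r)$, $\mathtt w(x,r+1)$ and $\mathtt w(x+1,r+1)$, when these exist. These are its *south*, *west*, *east* and *north* edges, with weights $1,a,a,1$. A dimer covering has probability proportional to the product of its weights.

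Every face has one edge of each type, so the entries $1,a,-a,1$ define a Kasteleyn matrix $K$. Put
$$p=\frac1{1+a^2},\qquad q=1-p,\qquad P=a+z+\omega-az\omega,\qquad f_j(z)=p^{n/2}(a+z)^j(az-1)^{n-j}.$$

**Proposition 2.1.** *The function $Q_{r,y}=(z^y\omega^r-f_r(z)f_y(\omega))/P$ is a polynomial, and*
$$L(x,r;y,s):=K^{-1}(\mathtt w(x,r),\mathtt b(y,s))=[z^{x-1}\omega^s]\,Q_{r,y}.\tag{2.1}$$

This is a reformulation of [CJY, Theorem 2.3]; see [BdT] for more general weights. It is useful because the coefficient can be extracted on any torus.

### 2.2. Edge fluctuations of southern dominoes

#### 2.2.1. Southern domino process

We say that there is a southern domino at $x\in\{1,\dots,n\}$ on line $r$ if $\mathtt w(x,r)$ is matched to $\mathtt b(x,r)$. Kenyon's formula [Ken] gives the probability of a set of edges $(b_i,w_i)$ as $\det[K(b_i,w_i)K^{-1}(w_i,b_j)]$. So the southern dominoes are determinantal with kernel $L$, and the remaining sites are determinantal with kernel $I-L$. On a single line we write $L(x,y)$.

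#### 2.2.2. Asymptotic coordinates

An *end* is a line $1\le r\le n-1$ together with a sign: $\varepsilon=-1$ for its left end and $\varepsilon=1$ for its right end. Set
$$N=n-r,\qquad \kappa=\sqrt{pqrN},\qquad x_*=pr+qN+2\varepsilon\kappa,$$
$$\alpha=p+\frac{\varepsilon\kappa}r,\qquad \alpha'=q+\frac{\varepsilon\kappa}N,\qquad \mu=\alpha-\alpha',\qquad V=r\alpha(1-\alpha).$$
The line meets the ellipse at $x_*$, and $\mu=dx_*/dr$. A left end lies on the northern arc if $\alpha>0$ and on the western arc if $\alpha<0$. A right end lies on the eastern arc if $\alpha<1$ and on the southern arc if $\alpha>1$.

The Poisson scale, the Airy scale and, for $V\neq0$, the signed time scale are
$$\tau=\Big(\frac{r^2(1-\alpha)^2}{\kappa}\Big)^{1/3},\qquad \sigma=|\alpha|^{2/3}\tau,\qquad \Theta=\frac{2rN\sigma^2}{nV}.$$

Let $a,r,\varepsilon$ depend on $n$ in any way. We call the sequence *admissible* if
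$$pN\to\infty,\qquad r\to\infty,\qquad \kappa\to\infty,\qquad n-x_*\to\infty.\tag{2.2}$$
At a left end the last condition is redundant, since $n-x_*\ge4\kappa$. After passing to a subsequence, $\alpha\to\alpha_\infty\in[-\infty,\infty]$.

#### 2.2.3. The limit objects

The parabolic Airy line ensemble consists of random continuous functions $\mathfrak A_1>\mathfrak A_2>\cdots$. At times $t_1<\dots<t_m$ its points are determinantal with kernel $\mathcal A-\mathcal H$ [DNV, Section 2], where
$$\mathcal A_{ij}(\xi,\xi')=\int_{\Re Z=b}\int_{\Re W=-b}\frac{e^{Z^3/3+t_iZ^2-\xi Z}}{e^{W^3/3+t_jW^2-\xi'W}}\,\frac{dW\,dZ}{(2\pi\mathrm i)^2(Z-W)},\qquad \mathcal H_{ij}=\mathbb I_{i>j}\,e^{(t_i-t_j)\partial^2}.$$
Here $b=1+\max|t_i|$, and both contours are oriented upwards. At time $0$ this is the Airy kernel $K_{\rm Ai}$.

For $\alpha_\infty\ne0$, define a random mass $\mathfrak m$ as follows.

| $\alpha_\infty$ | law of $\mathfrak m$ | $\gamma=\mathbb P(\mathfrak m>0)$ |
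|---|---|---|
| in $(-\infty,0)$ | geometric on $\{0,1,\dots\}$, mean $-\alpha_\infty$ | $\alpha_\infty/(\alpha_\infty-1)$ |
| in $(0,1]$ | Bernoulli, mean $\alpha_\infty$ | $\alpha_\infty$ |
| in $(1,\infty)$ | geometric on $\{1,2,\dots\}$, mean $\alpha_\infty$ | $1$ |
| $\pm\infty$ | exponential, mean $1$ | $1$ |

#### 2.2.4. Results on the southern domino process

If $\alpha<1$, a *defect* is a site with a southern domino. If $\alpha>1$, it is a site without one. Convergence of random measures means convergence in law for the vague topology.

**Theorem 2.2.** *Consider an admissible sequence with $\alpha_\infty\ne0$. Let $r_1,\dots,r_m$ be distinct lines, ordered so that $(r_i-r)/\Theta$ increases with $i$, and suppose that $(r_i-r)/\Theta\to t_i\in\mathbb R$. The $t_i$ may coincide. For each defect $x$ on line $r_i$, place an atom at*
$$\xi=\varepsilon\,\frac{x-x_*-\mu(r_i-r)}{\sigma},\tag{2.3}$$
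*of mass $1$ if $\alpha_\infty$ is finite and of mass $1/|\alpha|$ otherwise. The resulting $m$ measures converge jointly to*
$$\sum_{k\ge1}\mathfrak m_{i,k}\,\delta_{\mathfrak A_k(t_i)},\qquad i=1,\dots,m,$$
*where the $\mathfrak m_{i,k}$ are independent copies of $\mathfrak m$, independent of $\mathfrak A$. The extreme defect on line $r$ satisfies*
$$\mathbb P(\xi_{\max}\le s)\to\det(I-\gamma K_{\rm Ai})_{L^2(s,\infty)}.$$

**Theorem 2.3.** *Consider an admissible sequence with $\alpha_\infty=0$. In the coordinate $\xi=\varepsilon(x-x_*)/\tau$, the southern dominoes on line $r$ converge to a Poisson process with density $\pi^{-1}\sqrt{(-\xi)_+}$, and*
$$\mathbb P(\xi_{\max}\le -s)\to\exp\Big(-\frac{2}{3\pi}s^{3/2}\Big),\qquad s\ge0 .$$
*For finitely many distinct ends of the same diamond, each satisfying these hypotheses, the convergence is joint and the limits are independent.*

Theorem 2.7 of [CJY] is the case of Theorem 2.2 with one line, fixed $a$, and a fixed interior point of the northern or southern arc. The laws of $\xi_{\max}$ prove the two conjectures in [CJY, Remark 1].

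**Corollary 2.4.** *(i) Fix $k>0$ and let $a\to\infty$. Put*
$$u(k)=\big((1+a^2)(1+k^2)+2ak\sqrt{1+a^2}\big)^{-1},\qquad c(a)=\pi^{2/3}(1+1/k)^{1/3}a^{2/3}.$$
*Let $x_j$ be the southern dominoes on line $\lfloor n(1-k^2u(k))\rfloor$. The points $1+(u(k)n-x_j)/(c(a)n^{1/3})$ converge to a Poisson process with density $\sqrt{(1-\xi)_+}$ if and only if $a=o(n^{1/4})$.*

*(ii) For $a=1$ and $r=\lfloor n/2\rfloor$, the points $x_j/n^{1/3}$ converge to a Poisson process on $(0,\infty)$ with density $\sqrt s/\pi$.*

### 2.3. Critical fluctuations

**Theorem 2.5.** *Let $r,N\to\infty$, and let $x_j$ be the southern dominoes on line $r$.*

1. *If $pN\to\nu<\infty$, the points $(x_j-pr-qN)/\kappa$ converge to a Poisson process with density $\frac{\nu}{2\pi}\sqrt{(4-s^2)_+}$.*
2. *If $pN\to\infty$ and $\kappa\to\kappa_0<\infty$, the points $x_j-r$ converge to the determinantal process on $\mathbb Z$ with the discrete Bessel kernel $\sum_{j\ge1}J_{j-k}(2\kappa_0)J_{j-l}(2\kappa_0)$.*
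3. *If $\kappa\to\infty$ and $\sqrt{pN}-\sqrt{qr}\to s\in\mathbb R$, the points $n-x_j$ converge to the determinantal process on $\mathbb Z_{\ge0}$ with the discrete Hermite kernel $\int_{-2s}^\infty H_kH_l\,d\mathcal N$. Here $\mathcal N$ is the standard Gaussian measure and the $H_k$ are its orthonormal polynomials.*

**Remark.** Condition (2.2) is necessary for Theorems 2.2 and 2.3. Section 3.3 shows that the expected number of runs of consecutive southern dominoes on line $r$ is at most $\min(pN,r+1)$. If this stays bounded along a subsequence, the limits in those theorems cannot occur. Every other inadmissible sequence has a subsequence in case 2 or 3, because $n-x_*=(\sqrt{qr}-\varepsilon\sqrt{pN})^2$. There $\alpha\to1$ and $\sigma$ stays bounded, so the lattice survives in the limit.

On the line of Corollary 2.4(i), Theorem 2.2 gives the Airy point process for $1/n\ll a\ll1$, and case 2 gives the discrete Bessel kernel when $an$ converges. Both limits were predicted in [CJY, Section 4].

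### 2.4. Overview of the paper

Section 3 contains the exact formulas. Section 4 proves Theorems 2.2 and 2.3 and Corollary 2.4. Section 5 proves Theorem 2.5, and Section 6 discusses the scope of the results.

## 3. Discrete setting

### 3.1. Proof of Proposition 2.1

On the curve $P=0$ we have $a+z=\omega(az-1)$, $a+\omega=z(a\omega-1)$ and $p(az-1)(a\omega-1)=1$. Hence
$$f_r(z)f_y(\omega)=z^y\omega^r\qquad\text{when }P=0.\tag{3.1}$$
Since $P$ is irreducible, $Q_{r,y}$ is a polynomial, of degree at most $n-1$ in $z$. The right side of (2.1) therefore vanishes for $x=0$ and $x=n+1$, so there are no boundary cases to check.

Multiply $K$ by the proposed inverse. The $(\mathtt b(x,r),\mathtt b(y,s))$ entry of the product is
$$[z^x\omega^s]\big\{(a+z)Q_{r,y}+(1-az)Q_{r+1,y}\big\}.$$
Because $(a+z)f_r(z)=(az-1)f_{r+1}(z)$, the expression in braces equals $z^y\omega^r$. ∎

### 3.2. Particles and Krawtchouk functions

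Call a vertex a *particle* if it is covered by a south or west dimer, and a *hole* otherwise. By Kenyon's formula and multilinearity, the white particles on line $r$ are determinantal, and so are the black ones. Their kernels are
$$\Pi^\circ(x,y)=L(x,y)+aL(x,y-1),\qquad \Pi^\bullet(x,y)=[z^x\omega^r]\,(a+z)Q_{r,y}.\tag{3.2}$$

For $0\le j,k\le d$ set
$$U^{(d)}_{jk}=p^{d/2}\binom dj^{1/2}\binom dk^{-1/2}[z^k]\,(a+z)^j(az-1)^{d-j}.$$
This is the $d$th symmetric power of $\sqrt p\begin{pmatrix}1&a\\a&-1\end{pmatrix}$, so it is symmetric and orthogonal. Write $U=U^{(n-1)}$ and $U'=U^{(n)}$. Conjugate $L$ by setting
$$\hat L(x,r;y,s)=\frac{c_{y,s}}{c_{x,r}}L(x,r;y,s),\qquad c_{x,r}^2=\binom{n-1}{x-1}\Big/\binom{n-1}r,$$
and let $\Pi$ be the same conjugate of $\Pi^\circ$.

**Lemma 3.1.** *There are numbers $|\gamma_l|\le1$, independent of $x$ and $y$, such that*
$$\hat L(x,r;y,s)=\sqrt{\frac{py}{s+1}}\sum_l\gamma_l\,U_{x-1,r+l}\,U'_{y,s+1+l}.\tag{3.3}$$
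*The sum is over $0\le l\le n-1-s$ if $r\le s$, and over $-s-1\le l\le-1$ if $r>s$. On line $r$,*
$$\Pi(x,y)=\sum_{j\ge r}U_{x-1,j}U_{y-1,j},\qquad \Pi^\bullet(y,y)=\sum_{j>r}(U'_{y,j})^2,\tag{3.4}$$
$$\hat L(x,y)=\sqrt{\frac{py}{q(n-y)}}\;(\Pi-\hat L)(x,y+1)\qquad(y<n).\tag{3.5}$$

*Proof.* Expand $1/P$ at $\omega=\infty$ if $r\le s$, and at $\omega=0$ if $r>s$. In both cases $z^y\omega^r/P$ has no $\omega^s$ term. Thus
$$L=\pm p^n\sum_l[z^{x-1}](a+z)^{r+l}(az-1)^{n-1-r-l}\cdot[\omega^{s+1+l}](a+\omega)^y(a\omega-1)^{n-y},\tag{3.6}$$
with the plus sign when $r\le s$. This is (3.3) with $\gamma_l^2=e_l/e_0$, where $e_l=\binom n{s+1+l}/\binom{n-1}{r+l}$. The ratio
$$\frac{e_{l+1}}{e_l}=\frac{n-1-s-l}{n-1-r-l}\cdot\frac{r+1+l}{s+2+l}$$
is at most $1$ if $r\le s$ and at least $1$ if $r>s$. So $e_l\le e_0$ in both ranges.

To obtain (3.4), insert (3.6) in (3.2), using $(a+\omega)+a(a\omega-1)=\omega/p$ for the white kernel. Equation (3.5) is the first formula in (3.2) after conjugation. ∎

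### 3.3. Generating functions

From now on we write $B_\gamma(u)=1+\gamma(e^u-1)$ for any number $\gamma$.

**Lemma 3.2.** *Let $\zeta=p+\sqrt{pq}/\omega$ and $\zeta'=q+\sqrt{pq}\,\omega$. Then*
$$\sum_xe^{(x-1)u}U_{x-1,j}^2=\oint B_\zeta(u)^jB_{\zeta'}(u)^{n-1-j}\frac{d\omega}{2\pi\mathrm i\omega},\tag{3.7}$$
$$(1-e^u)\sum_xe^{(x-1)u}L(x,x)=\oint\frac{B_\zeta(u)^rB_{\zeta'}(u)^N}{1-a\omega}\frac{d\omega}{2\pi\mathrm i\omega}.\tag{3.8}$$
*The contours are circles about $0$, and the radius in (3.8) exceeds $1/a$.*

*Proof.* Put $\chi=(a+\omega)/(a\omega-1)$. Then
$$p(a\omega-1)(a+e^u\chi)=\omega B_\zeta,\qquad p(a\omega-1)(ae^u\chi-1)=B_{\zeta'}.$$
We have
$$U_{jk}U_{kj}=p^{n-1}[z^k](a+z)^j(az-1)^{n-1-j}\cdot[\omega^j](a\omega-1)^{n-1}\chi^k.$$
Summing against $e^{ku}$ evaluates the polynomial in $z$ at $e^u\chi$, which gives (3.7). The same computation applied to (3.6) gives
$$\sum_xe^{(x-1)u}L(x,x)=\oint\zeta\sum_{j=r}^{n-1}B_\zeta^jB_{\zeta'}^{n-1-j}\frac{d\omega}{2\pi\mathrm i\omega}.\tag{3.9}$$
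Sum the geometric series, using $B_{\zeta'}-B_\zeta=(1-e^u)\zeta(1-a\omega)$. The term $B_\zeta^n/(1-a\omega)$ vanishes at infinity and contributes nothing. ∎

At $u=0$, (3.9) shows that the expected number of southern dominoes on line $r$ is $pN$. Since $\Pi$ is a projection of rank $N$, the line has exactly $r$ white holes. A run of southern dominoes that does not end at $n$ is followed by a white hole, so there are at most $r+1$ runs.

## 4. Asymptotics of dimers

Constants $c,C>0$ do not depend on $n$. By passing to subsequences, we may assume that $\varepsilon$ and the signs of $\alpha$ and $1-\alpha$ are constant.

### 4.1. Uniform estimates

Direct computation gives
$$\begin{gathered}x_*=r\alpha+N\alpha',\qquad V=-N\alpha'(1-\alpha')=-\varepsilon\kappa\mu,\qquad \sigma^3=\kappa\mu^2,\\ px_*=r\alpha^2,\qquad q(n-x_*)=r(1-\alpha)^2,\qquad x_*(n-x_*)=rN\mu^2.\end{gathered}\tag{4.1}$$
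In particular one of $\alpha,\alpha'$ lies in $[0,1]$, so both are at most $M:=1+|\mu|$ in absolute value. Moreover
$$|\mu|^3\le\sigma^3\Big(\frac1\kappa+\frac1r+\frac1N\Big),\qquad \tau^3=(n-x_*)\sqrt{\frac{qr}{pN}}\ge\frac14\min(\kappa,n-x_*).\tag{4.2}$$
The last inequality is clear if $4qr\ge pN$. Otherwise it follows from $n-x_*\ge pN/4$.

Set
$$\Phi(u)=r\log B_\alpha+N\log B_{\alpha'}-x_*u,\qquad h(u)=\log B_\alpha-\log B_{\alpha'}.$$
Since $(\log B_\gamma)''=\gamma(1-\gamma)e^u/B_\gamma^2$, (4.1) gives
$$\Phi''=\varepsilon\sigma^3e^u(e^u-1)\frac{B_\alpha+B_{\alpha'}}{B_\alpha^2B_{\alpha'}^2},\qquad h''=Ve^u\Big(\frac1{rB_\alpha^2}+\frac1{NB_{\alpha'}^2}\Big),\qquad e^h-1=\frac{\mu(e^u-1)}{B_{\alpha'}}.$$
Hence, as $M|u|\to0$,
$$\Phi(u)\sim\frac{\varepsilon\sigma^3u^3}3,\qquad h(u)\sim\mu u,\qquad h(u)-\mu u\sim\frac{nV}{2rN}u^2,\tag{4.3}$$
with relative errors $O(M|u|)$ uniformly in all parameters.

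For real $\gamma,s,\theta$ we have
$$|B_\gamma(s+\mathrm i\theta)|^2=B_\gamma(s)^2-4\gamma(1-\gamma)e^s\sin^2(\theta/2).\tag{4.4}$$
Let $G$ be $e^{-xu}$ times a product of nonnegative integer powers of such functions, with $x$ real and $G(s)\ne0$. Then (4.4) and $1+y\le e^y$ give
$$|G(s+\mathrm i\theta)|\le|G(s)|\exp\big(-2(\log G)''(s)\sin^2(\theta/2)\big).\tag{4.5}$$
This bound lets us use circles as contours in every regime.

### 4.2. Proof of Theorem 2.2

By (4.2), $\sigma\to\infty$ and $M/\sigma\to0$. Bounded values of (2.3) correspond to sites inside the diamond. Indeed, $\min(x_*,n-x_*)\ge rN\mu^2/n$, while
$$\frac{|\mu\Theta|}{rN\mu^2/n}=\frac2\sigma\to0,\qquad \frac{\sigma}{rN\mu^2/n}=\frac{|\alpha+\alpha'-1|}{\sigma^2}\to0 .$$

**Step 1: the torus.** The point $z_c=a\alpha/(1-\alpha)$, $\omega_c=\varepsilon\sqrt{r/N}$ lies on $P=0$. It satisfies $\alpha=z_c/(a+z_c)$ and $\alpha'=az_c/(az_c-1)$. Put $\beta=\omega_c/(a+\omega_c)$ and $\beta'=a\omega_c/(a\omega_c-1)$.

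Substitute $z=z_ce^u$ and $\omega=\omega_ce^v$ in (2.1). By (3.1), the kernel $L(x,r_i;y,r_j)$ equals, up to the conjugating factor $z_c^{y-x}\omega_c^{r_i-r_j}$,
$$\iint\frac{e^{(y-x)u+(r_i-r_j)v}-G_{x,i}(u)\tilde G_{y,j}(v)}{D(u,v)}\;\alpha e^u\,\frac{du\,dv}{(2\pi\mathrm i)^2},\tag{4.6}$$
where
$$G_{x,i}=B_\alpha^{r_i}B_{\alpha'}^{n-r_i}e^{-xu},\qquad \tilde G_{y,j}=B_\beta^yB_{\beta'}^{n-y}e^{-r_jv},\qquad D=B_\alpha(u)-e^vB_{\alpha'}(u).$$
We integrate upwards over $|\Im u|,|\Im v|\le\pi$, with
$$u=\varepsilon Z/\sigma,\qquad v=\varepsilon\mu W/\sigma,\qquad \Re Z=b,\qquad\Re W=-b.$$

For bounded $Z,W$, (4.3) gives $D\sim\varepsilon\mu(Z-W)/\sigma$. Note that $\varepsilon\mu=-\operatorname{sgn}(V)|\mu|$. If $V>0$, then by (4.4) the modulus $|B_\alpha|$ is largest and $|B_{\alpha'}|$ is smallest at the real point of the contour. If $V<0$, the reverse holds. Therefore, on the whole torus and for large $n$,
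$$\operatorname{sgn}(V)\big(|e^vB_{\alpha'}(u)|-|B_\alpha(u)|\big)\ge b|\mu|/\sigma.\tag{4.7}$$
So the two terms of (4.6) can be integrated separately.

**Step 2: the second term.** Let $\xi,\xi'$ be the coordinates (2.3) of $x,y$. By (4.3),
$$\log G_{x,i}=\Phi(u)+(r_i-r)(h(u)-\mu u)-\xi Z=\frac{Z^3}3+t_iZ^2-\xi Z+o(1)$$
locally uniformly in $Z\in\mathbb C$.

Identity (3.1) says that $\tilde G_{y,j}(h(u))=1/G_{y,j}(u)$. By (4.3) and Rouché's theorem, $h(u)=\varepsilon\mu W/\sigma$ has a solution $u=\varepsilon(W+o(1))/\sigma$. Hence
$$\tilde G_{y,j}=\exp\big(-W^3/3-t_jW^2+\xi'W+o(1)\big)$$
locally uniformly in $W$ and $\xi'$.

The second logarithmic derivatives at $Z=b$ and $W=-b$ tend to $2b+2t_i$ and $2b-2t_j$, which are positive. For bounded $\xi,\xi'$, (4.5) now gives, on the full contours,
$$|G_{x,i}|\le Ce^{-b\xi-c|Z|^2},\qquad|\tilde G_{y,j}|\le Ce^{-c|W|^2}.\tag{4.8}$$

These bounds persist for all sites with $\xi,\xi'\ge0$. This is immediate for $G$. Replacing $y$ by $y+\varepsilon$ multiplies $\tilde G$ by $(B_\beta/B_{\beta'})^\varepsilon$. The signs of $\beta(1-\beta)$ and $\beta'(1-\beta')$ are $\varepsilon$ and $-\varepsilon$, so by (4.4) this factor has largest modulus at the real point. There it equals $e^{\varepsilon u}<1$, where $h(u)=v$.

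By (4.7), (4.8) and dominated convergence, the second term of (4.6), including its minus sign, is
$$\alpha\operatorname{sgn}(V)\,\sigma^{-1}\mathcal A^{(n)}_{ij}(\xi,\xi'),\qquad \mathcal A^{(n)}\to\mathcal A,\qquad |\mathcal A^{(n)}_{ii}(\xi,\xi)|\le Ce^{-b\xi}\quad(\xi\ge0).\tag{4.9}$$
Regard functions on the lattice as step functions of $\xi$. On a bounded interval, each block of $\mathcal A^{(n)}$ is an integral over $(Z,W)$ of rank one operators. These converge in trace norm and are dominated by (4.8). So $\mathcal A^{(n)}\to\mathcal A$ in trace norm there.

**Step 3: the first term.** By (4.7) we may expand $1/D$ in powers of $e^{-v}$ if $V>0$, and in powers of $e^v$ if $V<0$. Since $\Theta$ has the sign of $V$, the first term of (4.6) equals
$$-\alpha\,\mathbb I_{i>j}\,\nu_{ij}(x-y)\quad(V>0),\qquad \alpha\,\mathbb I_{i\ge j}\,\nu_{ij}(x-y)\quad(V<0),$$
where
$$\sum_k\nu_{ij}(k)e^{ku}=e^uB_\alpha^{r_i-r_j-1}B_{\alpha'}^{r_j-r_i}.$$
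For $\gamma\in(0,1)$, $B_\gamma$ generates a Bernoulli law. For $\gamma\notin[0,1]$, $1/B_\gamma$ generates a geometric law, supported on $\{0,1,\dots\}$ if $\gamma<0$ and on $\{-1,-2,\dots\}$ if $\gamma>1$. Thus each $\nu_{ij}$ that occurs is a probability measure.

By (4.3) and Lévy's theorem, the law of $\xi-\xi'$ under $\nu_{ij}$ tends to the centred Gaussian of variance $2(t_i-t_j)$. The associated convolution operators are contractions and converge strongly to $e^{(t_i-t_j)\partial^2}$.

The defects have kernel $L$ if $\alpha<1$ and $I-L$ if $\alpha>1$. In every case this kernel acts as
$$|\alpha|\,(\mathcal A^{(n)}-\mathcal H^{(n)}),$$
where $\mathcal H^{(n)}_{ij}=\mathbb I_{i>j}\nu_{ij}$ for $i\ne j$, and the diagonal blocks are as follows.

- If $0<\alpha<1$, they vanish.
- If $\alpha<0$, they are convolution by $\nu_{ii}$, which is supported on the positive integers.
- If $\alpha>1$, they are $1-1/\alpha$ times convolution by the law generated by $1/B_\alpha$. This follows from $1-\alpha e^u/B_\alpha=(1-\alpha)/B_\alpha$.

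So $\mathcal H^{(n)}$ is strictly triangular in a suitable order of the sites, and its norm is at most $m$. It converges strongly to $\mathcal H+\vartheta I$, where $\vartheta=0$, $1$ and $1-1/\alpha_\infty$ in the three cases.

**Step 4: the Laplace functional.** Let $\psi=(\psi_1,\dots,\psi_m)$ be nonnegative continuous functions with compact support. The Laplace functional at $\psi$ is $\det(I-g_n(\mathcal A^{(n)}-\mathcal H^{(n)}))$, where $g_n\to g$ uniformly and
$$g=|\alpha_\infty|(1-e^{-\psi})\quad\text{if $\alpha_\infty$ is finite},\qquad g=\psi\quad\text{otherwise}.$$
For nonnegative random variables, convergence of Laplace transforms on an interval $[0,s_0]$ implies convergence in law. We may therefore assume that $\|g_n\|_\infty\le1/(2m)$.

Since $g_n\mathcal H^{(n)}$ is nilpotent, the determinant equals
$$\det\big(I-(I+g_n\mathcal H^{(n)})^{-1}g_n\mathcal A^{(n)}\big).$$
The inverses are uniformly bounded and converge strongly, so their products with $g_n\mathcal A^{(n)}$ converge in trace norm. The limit of the determinants is
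$$\det\big(I-(I+\hat g\mathcal H)^{-1}\hat g\mathcal A\big),\qquad \hat g=\frac g{1+\vartheta g}=1-\mathbb Ee^{-\psi\mathfrak m}.\tag{4.10}$$
For distinct times, (4.10) equals
$$\det(I-\hat g(\mathcal A-\mathcal H))=\mathbb E\prod_{i,k}\big(1-\hat g_i(\mathfrak A_k(t_i))\big).$$
Both (4.10) and this expectation are continuous on $\{t_1\le\dots\le t_m\}$, so they agree for coinciding times too. The expectation is the Laplace functional of the claimed limit.

**Step 5: the extreme defect.** The matrix $\mathcal H^{(n)}$ has zero diagonal. If $\alpha_\infty$ is finite, (4.9) bounds the expected number of defects with $\xi>R$ by $Ce^{-bR}$. Together with Step 4, this gives the law of $\xi_{\max}$.

If $|\alpha|\to\infty$, Step 4 gives $\limsup\mathbb P(\xi_{\max}\le s)\le\mathbb P(\mathfrak A_1(0)\le s)$. For the opposite bound we use the black holes.

By (3.2), $\Pi^\bullet$ is (4.6) with $\alpha e^u$ replaced by $B_\alpha(u)$, which tends to $1$ and is $O(1+|Z|)$. Since $V<0$, the first term is the identity. By Step 2, the rescaled kernel $I-\Pi^\bullet$ converges to $K_{\rm Ai}$, with an exponential tail bound. So the outermost black hole converges in law to $\mathfrak A_1(0)$.

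No defect lies beyond this hole. For $\varepsilon=-1$, the vertex $\mathtt b(0,r)$ has no south edge, so by induction an initial run of black particles is covered by west dimers. For $\varepsilon=1$, the vertex $\mathtt b(n,r)$ has no west edge, so a final run is covered by south dimers. ∎

### 4.3. Proof of Theorem 2.3

For later use, we work under the weaker assumption
$$r,N,\kappa\to\infty,\qquad\alpha\to0,\qquad\liminf pN>0.\tag{4.11}$$
We have $\kappa=r|\alpha-p|\le2r$ and $\tau^3\sim r^2/\kappa$. With (4.2), this gives $M\ll\tau\ll r$.

Also $(\kappa/\tau)^3\sim(pqN)^2$. The number $pqN=r(\alpha-p)^2$ is at least $pN/2$ if $p\le1/2$, and eventually at least $r/16$ otherwise. Thus $\tau=O(\kappa)$, and $\tau=o(\kappa)$ for admissible sequences.

Put
$$\delta^2=\frac{p(x_*+\tau)}r=\alpha^2+\frac{p\tau}r\to0 .$$
Call the end *void* if $\alpha>0$ and *packed* otherwise. Its *minority* vertices are the particles in the first case and the holes in the second.

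**Lemma 4.1.** *Assume (4.11), and fix $R,\lambda>0$.*

*(i) The expected number of minority vertices of either colour on line $r$ with $|x-x_*|\le R\tau$ is $O(1/\delta)$.*

*(ii) For an admissible sequence,*
$$\sum_xe^{\lambda\xi}L(x,x)\to\frac1{2\sqrt\pi\lambda^{3/2}}=\int_{-\infty}^0e^{\lambda\xi}\frac{\sqrt{-\xi}}\pi\,d\xi .$$

*Proof.* In Lemma 3.2 take $u=\varepsilon\lambda/\tau$ and $\omega=\omega_ce^v$, where $\omega_c=\varepsilon\sqrt{r/N}$. Write $\theta=\Im v$. Then
$$B_\zeta(u)=B_\alpha(u)B_\rho(-v),\qquad B_{\zeta'}(u)=B_{\alpha'}(u)B_{\rho'}(v),$$
$$\rho=\frac{|e^u-1|\kappa}{rB_\alpha(u)},\qquad\rho'=\frac{|e^u-1|\kappa}{NB_{\alpha'}(u)}.$$
The numbers $\rho,\rho'$ are positive and $O(M/\tau)$. With $\Lambda=\lambda\kappa/\tau$, we have
$$r\rho\sim N\rho'\sim\Lambda,\qquad N\rho'-r\rho=O(\kappa|\mu|/\tau^2)=O(|\alpha|\sqrt\Lambda),\qquad\Phi(u)=O(\alpha^2).\tag{4.12}$$

(i) Each black particle is matched to a neighbouring white particle on the same line. The counts for the two colours therefore differ by $O(1)$, and it suffices to treat white vertices.

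If $x_*<\tau$, then $pr\le x_*+2\kappa=O(\kappa)$. Hence $\delta^2\tau^2\le2p\tau^3/r=O(1)$, and the trivial bound $O(\tau)$ is enough.

If $x_*\ge\tau$, then $\delta^2\le2\alpha^2$. Take $\Re v=0$ in (3.7). For each $j$, either $j\ge r$ or $n-1-j\ge N$. So (4.4) gives
$$|B_\rho(-v)^jB_{\rho'}(v)^{n-1-j}|\le e^{-c\Lambda\theta^2},$$
and consequently
$$\sum_xe^{\lambda\xi}U_{x-1,j}^2\le C\Lambda^{-1/2}e^{(j-r)h(u)}.$$
Here $h(u)\sim-\operatorname{sgn}(\alpha)\lambda|\mu|/\tau$. Sum over $j\ge r$ at a void end and over $j<r$ at a packed end. By (3.4), the required expectation is at most
$$\frac{C\tau}{|\mu|\sqrt\Lambda}=O\big((\tau/\sigma)^{3/2}\big)=O(1/|\alpha|).$$

(ii) Now $\Lambda\to\infty$. Let $E(v)=B_\rho(-v)^rB_{\rho'}(v)^N$. By (4.12), $E(v/\sqrt\Lambda)\to e^{v^2}$ locally uniformly.

Move the contour in (3.8) to $\Re v=1/\Lambda$ if $a|\omega_c|\ge1$, and to $\Re v=-1/\Lambda$ otherwise. In the second case we cross the pole at $1/a$. This gives
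$$\sum_xe^{\lambda\xi}L(x,x)=\frac{e^u}{1-e^u}\Big(e^{\Phi(u)}\int_{-\pi}^\pi\frac{E(v)}{1-a\omega}\frac{d\theta}{2\pi}-\mathbb I_{a|\omega_c|<1}\,e^{(n-x_*)u}\Big).\tag{4.13}$$
On the new contour, $|E|\le Ce^{-c\Lambda\theta^2}$ by (4.5). Also
$$1-a\omega_c=-\varepsilon r(1-\alpha)/\kappa=-\varepsilon\sqrt{\tau^3/\kappa}.$$

If $\varepsilon=1$, then $a\omega_c-1\ge(1-\alpha)/\alpha\to\infty$. If $\varepsilon=-1$, then $\omega_c<0$. In both cases the ratio $(1-a\omega_c)/(1-a\omega)$ tends to $1$ as $v\to0$, is bounded for $|\theta|\le\pi/2$, and is $O(\Lambda)$ on the whole contour. The contribution of the integral to (4.13) is therefore asymptotic to
$$\frac\tau\lambda\sqrt{\frac\kappa{\tau^3}}\,\frac1{\sqrt{4\pi\Lambda}}=\frac1{2\sqrt\pi\lambda^{3/2}}.$$
If the residue is present, then $\varepsilon=-1$ and $\tau^3\le4\kappa\le n-x_*$. Its contribution is $O(\tau e^{-\lambda\tau^2})$. ∎

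By the continuity theorem for moment generating functions, (ii) implies that the mean measure converges to $\pi^{-1}\sqrt{(-\xi)_+}\,d\xi$, vaguely and on every half-line $(s,\infty)$. Theorem 2.3 now follows from the next lemma.

**Lemma 4.2.** *Consider $m$ distinct admissible ends with $\alpha_i\to0$, or one end satisfying (4.11). Let $0\le\phi\le1$ be supported on the windows $I_i=\{x:|x-x_{*,i}|\le R\tau_i\}$ of the lines $r_i$. Then*
$$\det(I-\phi L)=\exp(-\operatorname{tr}\phi L+o(1)).$$

*Proof.* Two windows on the same line are eventually disjoint, since $\tau_i=o(\kappa_i)$. Write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

Replace $L$ by the conjugate matrix $\mathsf M$ with blocks $\mathsf M_{ij}=\sqrt{\delta_i/\delta_j}\,\hat L$ on $I_i\times I_j$. By (3.3), $\mathsf M_{ij}=\mathsf{AB}$, where
$$\mathsf A(x,l)=\sqrt{\delta_i}\,U_{x-1,r_i+l},\qquad \mathsf B(l,y)=\gamma_l\sqrt{\frac{py}{\delta_j(r_j+1)}}\,U'_{y,r_j+1+l}.$$
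We have $\|\mathsf A\|\le\sqrt{\delta_i}$ and $\|\mathsf B\|\le C\sqrt{\delta_j}$, so $\|\mathsf M\|\to0$.

By (3.4) and Lemma 4.1(i), $\|\mathsf A\|_2=O(1)$ if $r_i\le r_j$ and end $i$ is void, or if $r_i>r_j$ and end $i$ is packed. The same holds for $\mathsf B$, with the type of end $j$ in place of that of end $i$. We split $\mathsf M=\mathsf T+\mathsf R$ block by block.

1. *The two types differ.* One of $\|\mathsf A\|_2,\|\mathsf B\|_2$ is bounded, so $\|\mathsf M_{ij}\|_2\to0$. Put the block in $\mathsf R$.
2. *Both are void with $r_i\le r_j$, or both are packed with $r_i>r_j$.* Then $\|\mathsf M_{ij}\|_1=O(1)$ and $\|\mathsf M_{ij}\|_2\to0$. Put the block in $\mathsf R$.
3. *Both are void with $r_i>r_j$, or both are packed with $r_i<r_j$.* Put the block in $\mathsf T$.
4. *Both are packed with $r_i=r_j$.* Packed ends are left ends, so $i=j$.

In case 4 we drop the index. Let $\mathbb I$ and $\mathbb I'$ be the projections onto the windows of radii $R\tau$ and $(R+1)\tau$. On the larger window, let $\mathsf J$ be the weighted shift
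$$\mathsf J(y+1,y)=\sqrt{\frac{py}{q(n-y)}}.$$
By (4.1) and $\tau\ll r$, we have $q(n-y)\sim r$ there, so $\|\mathsf J\|\le C\delta$. Iterate (3.5) $d=\lfloor\tau\rfloor$ times. With $\mathsf S=\sum_{k=1}^d(-1)^{k-1}\mathsf J^k$, we obtain
$$\mathbb I\hat L\mathbb I=\mathbb I\mathsf S\mathbb I-\mathbb I(I-\Pi)\mathbb I'\mathsf S\mathbb I+(-1)^d\,\mathbb I\hat L\mathbb I'\mathsf J^d\mathbb I.$$
All three terms have operator norm $O(\delta)$. The first is strictly triangular, and we put it in $\mathsf T$. The second has trace norm at most $C\delta\operatorname{tr}\mathbb I'(I-\Pi)=O(1)$. The third has trace norm $O(\tau(C\delta)^d)$. We put the last two in $\mathsf R$.

The matrix $\mathsf T$ only connects ends of equal type. It is strictly triangular in a suitable order, and $\|\mathsf T\|\to0$. Also $\|\mathsf R\|_2\to0$, and the blocks of $\mathsf R$ between ends of equal type have bounded trace norm.

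Set $\mathsf X=(I-\phi\mathsf T)^{-1}\phi\mathsf R$. Then $\|\mathsf X\|_2\to0$, so
$$\det(I-\phi\mathsf M)=\det(I-\mathsf X)=e^{-\operatorname{tr}\mathsf X+o(1)}.$$
The difference
$$\operatorname{tr}\mathsf X-\operatorname{tr}\phi\mathsf R=\operatorname{tr}\big((I-\phi\mathsf T)^{-1}\phi\mathsf T\phi\mathsf R\big)$$
involves only blocks of $\mathsf R$ between ends of equal type. It is therefore $O(\|\mathsf T\|)$. Finally, $\operatorname{tr}\phi\mathsf R=\operatorname{tr}\phi L$. ∎

### 4.4. Proof of Corollary 2.4

Take $\varepsilon=-1$. In (i), we have $N=k^2u(k)n+O(1)$ and $u(k)\sim a^{-2}(1+k)^{-2}$.

If $a=o(n^{1/4})$, then
$$pN\sim\frac{k^2n}{(1+k)^2a^4},\qquad r\sim n,\qquad\kappa\sim\frac{kn}{(1+k)a^2}.$$
So the sequence is admissible, $\alpha\to0$, and $\pi^{2/3}\tau\sim c(a)n^{1/3}$. Without rounding of the line, $x_*=u(k)n$. Rounding changes $x_*$ by $O(1)$, since $\mu$ is bounded. Theorem 2.3 gives the claim.

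If $a\ne o(n^{1/4})$, the expected total number $pN$ of points is bounded along a subsequence. The proposed limit has infinitely many points, so convergence fails.

In (ii), we have $\alpha\to0$, $x_*\to0$ and $\tau\sim n^{1/3}$, and Theorem 2.3 applies. ∎

## 5. Critical regimes

*Proof of Theorem 2.5.* Consider case 1. If $\nu=0$, the expected number of points tends to zero. Otherwise (4.11) holds with $\varepsilon=1$, and $\kappa/\tau\to\nu^{2/3}$. By Lemma 4.2 it suffices to find the mean measure.

Use (4.13) with $u=\lambda/\kappa$ and $v=\mathrm i\theta$. There is no residue, because $a\omega_c\sim r/\kappa\to\infty$. Uniformly in $\theta$,
$$E(\mathrm i\theta)\to e^{2\lambda(\cos\theta-1)},\qquad(1-e^u)(1-a\omega)\to\frac\lambda\nu e^{\mathrm i\theta}.$$
Hence, for $\lambda>0$,
$$\sum_xe^{\lambda(x-pr-qN)/\kappa}L(x,x)\to\frac\nu\lambda\int_{-\pi}^\pi e^{2\lambda\cos\theta}\cos\theta\,\frac{d\theta}{2\pi}=\frac\nu{2\pi}\int_{-2}^2e^{\lambda s}\sqrt{4-s^2}\,ds.$$
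This proves case 1.

For cases 2 and 3, (3.3) bounds the probability of a west dimer at $\mathtt w(x,r)$, $x\ge2$, by
$$aL(x,x-1)\le\sqrt{q(n-x+1)/r}.$$
In case 2 we have $qr\to0$ and $qN\to0$, so this bound tends to zero for $x=r+O(1)$. In case 3 it tends to zero for $x=n-O(1)$. We may thus replace southern dominoes by white particles. Bessel and Hermite limits of such particle kernels are known [Joh01, BO], and we include the short argument.

By (3.4), $\Pi$ is the spectral projection of $\mathsf H=U\operatorname{diag}(0,\dots,n-1)U$ onto $(r-\frac12,\infty)$. The matrix $\mathsf H$ is the Lie algebra action of $\begin{pmatrix}p&\sqrt{pq}\\\sqrt{pq}&q\end{pmatrix}$ on the symmetric power. It is therefore tridiagonal, with
$$\mathsf H(x,x)=p(x-1)+q(n-x),\qquad\mathsf H(x,x+1)=\sqrt{pq\,x(n-x)}.$$

In case 2, put $x=r+k$. Then $\mathsf H-r$ converges entrywise to the Jacobi matrix with diagonal entries $k-1$ and off-diagonal entries $\kappa_0$. Its eigenvalues are the integers $j-1$, with orthonormal eigenvectors $k\mapsto J_{j-k}(2\kappa_0)$.

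In case 3, put $x=n-k$. We have $pqn\to\infty$ and $(pN-qr)/\sqrt{pqn}\to2s$. So $(\mathsf H-r+\frac12)/\sqrt{pqn}$ converges entrywise to the Jacobi matrix with diagonal entries $2s$ and off-diagonal entries $\sqrt{k+1}$. This is multiplication by $y+2s$ in the basis $H_k(y)$.

Finitely supported vectors form a core for both limits, so the convergence holds in the strong resolvent sense. Spectral projections then converge strongly whenever the cut point is not an eigenvalue of the limit [RS, Theorems VIII.24 and VIII.25]. The cut points are $-\frac12$ and $0$, respectively, and neither is an eigenvalue. The limiting projections are the stated kernels. ∎

## 6. Discussion

The reflections of the diamond in its horizontal and vertical axes preserve horizontal lines and replace $a$ by $1/a$. Together they carry southern dominoes to each of the other three types, so the results apply to every type.

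We have not obtained rates of convergence. We have also not treated the joint law of Airy ends that lie on opposite sides or much more than $|\Theta|$ lines apart, or the joint law of an Airy end and a Poisson end. We expect independence in these cases.
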